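\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{rmain}{Theorem~\ref{thm:main}}
\newtheorem*{rhom}{Theorem~\ref{thm:homotopy}}
\newtheorem*{rsmall}{Theorem~\ref{thm:small}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bdry}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title{Fibered knots without closed quasi-Fuchsian surfaces in every $3$--manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed orientable $3$--manifold contains a hyperbolic fibered knot whose complement has no closed embedded quasi-Fuchsian surface. In fact every closed incompressible surface in the complement carries a meridian, and the knot can be chosen to support any given contact structure. Without the fibering condition, such knots exist in every free homotopy class. We also give a sufficient condition, concerning surfaces in a handlebody, for these knots to be small.
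\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in a closed, connected, oriented $3$--manifold $M$, and let $E(K)$ be its exterior. Surfaces will be orientable and properly embedded, and a \emph{closed incompressible surface} will be connected and of positive genus. The knot $K$ is \emph{small} if every closed incompressible surface in $E(K)$ is parallel to $\bdry E(K)$.

A closed surface $F\subset E(K)$ is \emph{meridionally compressible} if some embedded annulus, with interior disjoint from $F$, joins a curve on $F$ to a meridian on $\bdry E(K)$. If $K$ is hyperbolic and $F$ is incompressible, then $\pi_1F$ contains a parabolic element in this case, so $F$ is not quasi-Fuchsian.

A \emph{tunnel system} for $K$ is a collection of disjoint arcs $t_1,\dots,t_k$, meeting $K$ exactly in their endpoints, such that the exterior of $K\cup t_1\cup\dots\cup t_k$ is a handlebody. A tunnel is \emph{peripheral} if its intersection with $E(K)$ is homotopic rel endpoints into $\bdry E(K)$.

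Floyd and Hatcher \cite{FH} and Culler, Jaco and Rubinstein \cite{CJR} proved that hyperbolic genus one fibered knots are small. Baker, Johnson and Klodginski \cite{BJK} determined which genus one fibered knots in lens spaces have tunnel number one. With one exception up to mirroring, these are obtained by plumbing a Hopf band onto an annulus. However, a manifold containing a genus one fibered knot has Heegaard genus at most two. So one would like to know how few closed surfaces a knot can have in an arbitrary manifold.

Lopez \cite{Lopez} conjectured that every closed irreducible non-Haken $3$--manifold contains a small knot; see \cite{Ichihara} for recent work. Some hypothesis on $M$ is needed. If $b_1(M)\geq 2$, then every knot misses a closed non-separating surface, so no knot with irreducible exterior is small. A weaker property is the one Menasco \cite{Menasco} proved for prime alternating knots in $S^3$: every closed incompressible surface in the exterior is meridionally compressible. Adams \cite{Adams} extended his argument to toroidally alternating knots. The property fails for some knots in $S^3$ \cite{AR}, and it is special to embedded surfaces, since every hyperbolic knot complement contains an immersed closed quasi-Fuchsian surface \cite{MZ}.

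We show that Menasco's property can be achieved in every $3$--manifold.

\begin{thm}\label{thm:main}
Every closed, connected, oriented $3$--manifold $M$ contains hyperbolic fibered knots, with fibers of arbitrarily large genus, such that every closed incompressible surface in the exterior is meridionally compressible. In particular their complements contain no closed embedded quasi-Fuchsian surface. The open books of these knots can be chosen to support any given positive cooriented contact structure on $M$.
\end{thm}

\begin{thm}\label{thm:homotopy}
Every free homotopy class of loops in $M$ contains a hyperbolic knot such that every closed incompressible surface in its exterior is meridionally compressible.
\end{thm}

Both results come from one construction. Given a tunnel system $t_1,\dots,t_k$ for $K$, choose disjoint disks $D_1,\dots,D_k$ such that $D_i$ contains $t_i$ in its interior and meets $K$ transversely, exactly in $\bdry t_i$. For $\bn=(n_1,\dots,n_k)$, let $K_\bn$ be the knot obtained by inserting $n_i$ right-handed full twists in the two strands of $K$ that cross $D_i$.

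\begin{thm}\label{thm:twist}
Suppose that $K$ is hyperbolic and that no $t_i$ is peripheral. Then there are positive integers $n_0$ and $e$ with the following properties.
\begin{enumerate}
\item If every $n_i\geq n_0$, then $E(K_\bn)$ is irreducible and every closed incompressible surface in it is meridionally compressible.
\item If in addition every $n_i$ is divisible by $e$, then $K_\bn$ is hyperbolic.
\end{enumerate}
\end{thm}

We do not prove Lopez's conjecture. The construction does show what stands between $K_\bn$ and a small knot. Let $V$ be the exterior of $K\cup D_1\cup\dots\cup D_k$, which is a handlebody. The disks cut $K$ into arcs. A curve on $\bdry V$ isotopic to the meridian of one of these arcs is an \emph{edge meridian}.

\begin{thm}\label{thm:small}
In the setting of Theorem~\ref{thm:twist}, suppose that every connected incompressible surface in $V$ that is bounded by edge meridians is parallel into $\bdry V$. Then $K_\bn$ is small whenever every $n_i\geq n_0$.
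\end{thm}

In Section~\ref{sec:2} we show that Dehn fillings which twist all cusps far enough in the same direction create no new closed incompressible surfaces. In Section~\ref{sec:3} we use this to put a closed surface in a standard position with respect to the disks $D_i$. Section~\ref{sec:4} treats hyperbolicity and completes the proof of Theorem~\ref{thm:twist}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:5}, where the twisting is realized by Hopf plumbing. Theorems~\ref{thm:homotopy} and \ref{thm:small} are proved in Section~\ref{sec:6}.

The strategy of combining Hatcher's theorem on boundary slopes \cite{Hatcher} with intersections along thrice-punctured spheres is borrowed from the constructions of small manifolds and knots by Agol \cite{Agol} and Worden \cite{Worden}. Looking for a meridian on the surface at a crossing is Menasco's idea. For background on incompressible surfaces and Seifert fibered spaces, see \cite{Jaco}.

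\section{Dehn fillings twisted in a common direction}\label{sec:2}

We need the following form of Hatcher's theorem. It is the statement established in the proof given in \cite{Hatcher}. The classes are the sets of surfaces carried with positive weights by each of the finitely many branched surfaces of Floyd and Oertel \cite{FO}.

\begin{thm}[Hatcher]\label{thm:hatcher}
Let $N$ be a compact, oriented, irreducible $3$--manifold whose boundary is a non-empty union of incompressible tori. The incompressible, $\bdry$--incompressible surfaces in $N$ can be sorted into finitely many classes, and their boundary curves can be oriented, so that:
\begin{enumerate}
\item the boundary curves of one surface on one torus are coherently oriented;
\item if $S$ and $S'$ lie in the same class, then the algebraic intersection number $\bdry S\cdot\bdry S'$ in $\bdry N$ is zero.
\end{enumerate}
\end{thm}

When only one torus is filled, this excludes all but finitely many slopes. When several are filled, there may be infinitely many exceptional fillings, for instance those obtained by twisting along an annulus. In that example two slopes move in opposite directions. We show that no such infinite family exists when all slopes move in the same direction.

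For the rest of this section, $N$ is compact, connected, oriented and irreducible, with boundary tori $T_0,T_1,\dots,T_k$, where $k\geq1$. The tori are incompressible, because $N$ is irreducible and is not a solid torus. For $1\leq i\leq k$, fix a basis $\mu_i,\lambda_i$ of $H_1(T_i)$. We assume that the intersection number $\mu_i\cdot\lambda_i=\pm1$, taken in the boundary orientation, is the same for all $i$. Let $N(\bn)$ be the result of filling $T_i$ along $\mu_i+n_i\lambda_i$ for $1\leq i\leq k$.

\begin{prop}\label{prop:filling}
There is an $n_0$ such that, if every $n_i\geq n_0$, then $N(\bn)$ is irreducible and every closed incompressible surface in $N(\bn)$ is isotopic into $N$.
\end{prop}

\begin{proof}
Call a surface $S\subset N$ \emph{adapted} if it is incompressible and $\bdry$--incompressible, its boundary is non-empty and misses $T_0$, and on each $T_i$ that it meets its slope is $\mu_i+n_i\lambda_i$ for some positive integer $n_i$. Let $I(S)$ be the set of indices of the tori that $S$ meets, and let $\bn(S)=(n_i)_{i\in I(S)}$.

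\begin{claim}\label{claim:finite}
Only finitely many vectors $\bn(S)$ occur for adapted surfaces $S$.
\end{claim}

\begin{proof}
Orient boundaries as in Theorem~\ref{thm:hatcher}. For $i\in I(S)$ we have
\[
[\bdry S\cap T_i]=\epsilon_i m_i(\mu_i+n_i\lambda_i),\qquad m_i>0,\quad \epsilon_i=\pm1 .
\]
Subdivide Hatcher's classes according to the set $I(S)$ and the signs $\epsilon_i$. There are still finitely many classes. If $S$ and $S'$ lie in one of them, with common index set $I$, then
\[
0=\bdry S\cdot\bdry S'=\pm\sum_{i\in I}m_im_i'(n_i'-n_i).
\]
Hence $n_i\leq n_i'$ for all $i\in I$ only if $\bn(S)=\bn(S')$. So the vectors arising from one class form an antichain in $\Z_{>0}^I$ for the coordinatewise order. By Dickson's lemma such an antichain is finite. Indeed, any infinite sequence in $\Z_{>0}^I$ has a subsequence that is non-decreasing in every coordinate.
\end{proof}

Choose $n_0$ larger than every coordinate of every vector in Claim~\ref{claim:finite}, and suppose that every $n_i\geq n_0$. Then no incompressible, $\bdry$--incompressible surface in $N$ has non-empty boundary made up of filling slopes. We also use the standard fact that a connected incompressible surface in $N$ which is $\bdry$--compressible is a boundary parallel annulus.

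Suppose that $N(\bn)$ is reducible. Among the spheres that do not bound balls and that meet the filling solid tori in meridian disks, choose one, $F$, with the fewest such disks. There is at least one disk, since $N$ is irreducible. There are at least two, since $\bdry N$ is incompressible. The planar surface $F\cap N$ is incompressible, because a compression would produce two spheres with fewer disks, one of which would not bound a ball. It is not a boundary parallel annulus, because then $F$ would be isotopic into a filling solid torus. So $F\cap N$ is incompressible and $\bdry$--incompressible, a contradiction.

Now let $F$ be a closed incompressible surface in $N(\bn)$. Isotope it to meet the filling solid tori in as few meridian disks as possible. Suppose that $F\cap N$ has a compressing disk. Its boundary bounds a disk in $F$, and that disk contains one of the meridian disks. Since $N(\bn)$ is irreducible, exchanging the two disks is an isotopy of $F$, and it lowers the number of meridian disks. So $F\cap N$ is incompressible. It is connected and has positive genus, so it is not an annulus. By the choice of $n_0$ its boundary is empty.
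\end{proof}

\section{Closed surfaces in the exterior of a twisted knot}\label{sec:3}

Throughout this section and the next, $K$ is hyperbolic and no tunnel $t_i$ is peripheral. Write $D=D_1\cup\dots\cup D_k$ and $c_i=\bdry D_i$. Let $N$ be the exterior of the link $K\cup c_1\cup\dots\cup c_k$. Let $G=\pi_1E(K)$, and let $P<G$ be the peripheral subgroup.

\begin{lemma}\label{lem:irred}
The manifold $N$ is irreducible.
\end{lemma}

\begin{proof}
Let $\mu\in P$ be a meridian. The curve $c_i$ represents a conjugate of $\mu^{\pm1}\cdot g\mu^{\pm1}g^{-1}$, where $PgP$ is the double coset determined by $t_i$. As $t_i$ is not peripheral, $g\notin P$. The two factors are therefore parabolic isometries with different fixed points, and their product is non-trivial. A sphere in $N$ bounds a ball in $E(K)$. This ball contains no $c_i$, so it lies in $N$.
\end{proof}

Twisting along the disks $D_i$ is a homeomorphism of $M-\bigcup c_i$ that preserves the interior of each disk and carries $K$ to $K_\bn$. This has two consequences.

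First, $E(K_\bn)$ is obtained from $N$ by $(-1/n_i)$--filling on each $c_i$, where the longitude is the one given by $D_i$. Take $\mu_i$ to be the meridian of $c_i$ and $\lambda_i$ to be the negative of this longitude. Then $E(K_\bn)=N(\bn)$ in the notation of Section~\ref{sec:2}, and the numbers $\mu_i\cdot\lambda_i$ all agree. The cores of the filling solid tori are the curves $c_i$. We let $n_0$ be the constant of Proposition~\ref{prop:filling}.

Second, the exterior of $K_\bn\cup D$ is homeomorphic to $V$, by a homeomorphism that takes edge meridians to edge meridians. We denote it by $V$ for every $\bn$. Each $D_i$ collapses to $t_i$, so $V$ is a handlebody and
\[
E(K_\bn)=V\cup C ,
\]
where $C$ is obtained from a collar of $\bdry E(K_\bn)$ by attaching one $1$--handle for each tunnel. Thus $C$ is a compression body with $\bdry_-C=\bdry E(K_\bn)$ and $\bdry_+C=\bdry V$.

\begin{lemma}\label{lem:position}
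Suppose that every $n_i\geq n_0$, and let $F$ be a closed incompressible surface in $E(K_\bn)$. Then $F$ is meridionally compressible. Moreover $F$ can be isotoped so that:
\begin{enumerate}
\item $F\cap C$ is a non-empty union of annuli, each essential in $F$;
\item $F\cap V$ is incompressible in $V$ and is bounded by edge meridians.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:filling} we may assume that $F$ misses every $c_i$. Make $F$ transverse to $D$. Then $F\cap D_i$ is a union of circles in the interior of the twice-punctured disk $D_i-K_\bn$. Among the isotopic surfaces that miss the $c_i$, choose $F$ to have the fewest circles.

Every circle encloses a puncture. Otherwise an innermost circle enclosing no puncture bounds a disk in $D-K_\bn$, and also a disk in $F$. Replace the second disk by a parallel copy of the first. The new surface is isotopic to $F$, because $E(K_\bn)$ is irreducible. It still misses the $c_i$, and it has fewer circles.

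The circles in $D_i$ that enclose both punctures are nested, and the innermost one surrounds all the other circles. So there is a smaller disk $D_i'\subset D_i$ that contains both punctures and all circles enclosing one puncture, and that misses the circles enclosing two. An ambient isotopy of $M$ fixing $K_\bn$ carries each $D_i'$ to $D_i$. After applying it to $F$, every circle of $F\cap D$ encloses exactly one puncture.

Now take a thin regular neighborhood of $K_\bn\cup D$, with exterior $V$. The surface $F$ meets this neighborhood in one annulus for each circle of $F\cap D$. The two boundary curves of that annulus lie on opposite sides of $D$, and each goes around one strand of $K_\bn$. They are therefore edge meridians.

If $F\cap D$ were empty, then $F$ would lie in the handlebody $V$ and would be compressible. So some circle encloses a puncture. The circle closest to that puncture cuts off an annulus in $D\cap E(K_\bn)$ that runs from $F$ to a meridian. Hence $F$ is meridionally compressible.

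The manifold $E(K_\bn)$ is irreducible. It is not a solid torus, since it contains $F$. So its boundary is incompressible, and the meridian of $K_\bn$ is non-trivial in $\pi_1E(K_\bn)$. Every circle of $F\cap\bdry V$ is freely homotopic to this meridian, and so is essential in $F$. This proves (1). The boundary of a compressing disk for $F\cap V$ would bound a disk in $F$ containing one of these circles. That is impossible, which proves (2).
\end{proof}

\begin{lemma}\label{lem:parallel}
Let $F$ be positioned as in Lemma~\ref{lem:position}. If every component of $F\cap V$ is parallel into $\bdry V$, then $F$ is parallel to $\bdry E(K_\bn)$.
\end{lemma}

\begin{proof}
Let $Y\subset V$ be the product region between a component of $F\cap V$ and $\bdry V$. Any other component inside $Y$ is incompressible and has its boundary in $Y\cap\bdry V$. By \cite[Proposition~3.1]{Waldhausen} it cuts off a smaller product region. So some component has a product region whose interior misses $F$. Push this component through its region into $C$. The other components do not move, so after repeating the process we have $F\subset C$. A closed incompressible surface in a compression body is parallel to a component of the negative boundary.
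\end{proof}

\section{Hyperbolicity of the twisted knots}\label{sec:4}

We first rule out essential tori. Then we rule out Seifert fibrations by means of a finite quotient of $G$ that survives the twisting.

\begin{lemma}\label{lem:atoroidal}
If every $n_i\geq n_0$, then every incompressible torus in $E(K_\bn)$ is boundary parallel.
\end{lemma}

\begin{proof}
Position the torus $F$ as in Lemma~\ref{lem:position}. Every component $A$ of $F\cap V$ is an annulus bounded by edge meridians. By Lemma~\ref{lem:parallel} it is enough to show that $A$ is parallel into $\bdry V$.

This is a statement about $V$ and its edge meridians only, so we may regard $V$ as $E(K)$ with a neighborhood of the tunnels removed. Isotope $\bdry A$ onto $\bdry E(K)$. Then $A$ is an annulus in $E(K)$ that is bounded by meridians and is disjoint from the tunnels. As $K$ is hyperbolic, $A$ is parallel to an annulus $A'\subset\bdry E(K)$ through a solid torus $Y$. A tunnel meeting $Y$ would lie in $Y$, with both endpoints on $A'$. Since $Y$ deformation retracts to $A'$, that tunnel would be peripheral. So $Y$ lies in $V$, as required.
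\end{proof}

The next lemma uses the reduction modulo primes familiar from Hempel's proof of residual finiteness \cite{Hempel}.

\begin{lemma}\label{lem:quotient}
There is a surjection $\Phi\colon G\to Q$ onto a finite group such that $\Phi(P)$ is not cyclic and meets the center of $Q$ trivially.
\end{lemma}

\begin{proof}
By rigidity, $G$ is isomorphic to a discrete subgroup of $\mathrm{SL}_2(L)/\{\pm1\}$ for a number field $L$; see \cite[Chapter~3]{MR}. After enlarging $L$ and conjugating, we may assume that $P$ consists of the matrices
\[
u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad x\in\Lambda,
\]
for a subgroup $\Lambda\cong\Z^2$ of $L$. Choose $g\in G-P$. Its lower left entry $c$ is non-zero. Since $G$ is finitely generated, there is a positive integer $d$ such that the ring $R=\mathcal O_L[1/d]$ contains $c^{-1}$ and the entries of all elements of $G$.

Let $p$ be an odd prime not dividing $d$. The ring $R/pR$ is finite. For all but finitely many $p$ the map $\Lambda/p\Lambda\to R/pR$ is injective, and we choose such a $p$. Let $Q$ be the image of $G$ in $\mathrm{SL}_2(R/pR)/\{\pm1\}$, and let $\Phi$ be the reduction map. Then $\Phi(P)\cong(\Z/p)^2$.

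Suppose that $u(x)g=\pm g\,u(x)$ modulo $p$. Both products have lower left entry $c$, which is a unit, so the sign is $+$. Comparing upper left entries gives $xc=0$, and so $x=0$ in $R/pR$. Hence no non-trivial element of $\Phi(P)$ commutes with $\Phi(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Part (1) follows from Proposition~\ref{prop:filling}, Lemma~\ref{lem:irred} and Lemma~\ref{lem:position}.

For part (2), let $e=|Q|$, and suppose that every $n_i$ is a multiple of $e$ and is at least $n_0$. The manifold $E(K_\bn)$ is irreducible, and by Lemma~\ref{lem:atoroidal} it contains no essential torus. By Thurston's hyperbolization theorem \cite{Thurston} it is hyperbolic or Seifert fibered.

Suppose that it is Seifert fibered. Since it has one boundary torus and no essential torus, it has a Seifert fibration over the disk with at most two exceptional fibers. The regular fiber $h$ of this fibration is central in $\pi_1E(K_\bn)$, and it is a primitive element of $\pi_1\bdry E(K_\bn)$.

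The composition $\pi_1N\to G\to Q$ is surjective. It kills each $\mu_i$, and it kills $\lambda_i^{n_i}$ because $e$ divides $n_i$. So it factors through a surjection $\pi_1E(K_\bn)\to Q$, which takes $\pi_1\bdry E(K_\bn)$ onto $\Phi(P)$. The image of $h$ is central in $Q$ and lies in $\Phi(P)$, so it is trivial. Then $\Phi(P)$ is a quotient of the cyclic group $\pi_1\bdry E(K_\bn)/\langle h\rangle$. This contradicts Lemma~\ref{lem:quotient}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:5}

It remains to carry out the twisting in a way that preserves a fibration. We place the tunnels in a fiber, and choose the disks so that each full twist amounts to plumbing two Hopf bands.

\begin{lemma}\label{lem:cutsystem}
Let $K$ be a fibered knot with fiber $S$ of genus $g\geq1$, and let $t_1,\dots,t_{2g}$ be disjoint arcs that cut $S$ into a disk. Then these arcs form a tunnel system for $K$, and none of them is peripheral.
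\end{lemma}

\begin{proof}
The exterior $E(K)$ is obtained from the handlebody $S\times[0,1]$ by gluing its two ends together. Once the arcs are drilled out, the gluing takes place along a single disk. So the result is a handlebody.

A homotopy of $t_i$ rel endpoints into $\bdry E(K)$ would lift to the infinite cyclic cover $S\times\R$. Projecting to $S$ would give a homotopy of $t_i$ rel endpoints into $\bdry S$. This is impossible, since $t_i$ is non-separating in $S$.
\end{proof}

\begin{lemma}\label{lem:plumb}
In the setting of Lemma~\ref{lem:cutsystem}, the disks $D_i$ can be chosen so that the following holds whenever every $n_i\geq0$. The knot $K_\bn$ is fibered, and its fiber has genus $g+\sum n_i$ and is obtained from $S$ by successively plumbing $2\sum n_i$ positive Hopf bands.
\end{lemma}

\begin{proof}
Let $\sigma$ be the positive generator of the $2$--string braid group, drawn in $D^2\times[-1,1]$ with its crossing at height $0$. For $m\geq1$, let $S_m$ be the usual Seifert surface of the tangle $\sigma^m$. It consists of two vertical strips joined by $m$ half-twisted bands. All the surfaces $S_m$ meet the boundary of the ball in the same two arcs. The surface $S_1$ is an unknotted disk, and the cocore of its band lies in $D^2\times\{0\}$ and joins the two strands.

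A small ball around $t_i$ also meets $S$ in an unknotted disk. This disk has two boundary arcs on $K$, and $t_i$ joins them. We may therefore identify the ball with $D^2\times[-1,1]$, preserving orientation, so that $S$ corresponds to $S_1$ and $t_i$ corresponds to the cocore of the band. Let $D_i$ be a slightly smaller copy of $D^2\times\{0\}$.

Inserting $n_i$ right-handed full twists replaces $\sigma$ by $\sigma^{2n_i+1}$. So $K_\bn$ bounds the surface obtained from $S$ by replacing $S_1$ with $S_{2n_i+1}$ in the $i$th ball. Passing from $S_m$ to $S_{m+1}$ adds a positive band next to an existing one, and this is the plumbing of a positive Hopf band. Plumbing a Hopf band onto a fiber surface gives a fiber surface \cite{Stallings,Gabai}. Each plumbing lowers the Euler characteristic by one, and $K_\bn$ is connected, so the genus is as stated.
\end{proof}

\begin{rmain}
Every closed, connected, oriented $3$--manifold $M$ contains hyperbolic fibered knots, with fibers of arbitrarily large genus, such that every closed incompressible surface in the exterior is meridionally compressible. In particular their complements contain no closed embedded quasi-Fuchsian surface. The open books of these knots can be chosen to support any given positive cooriented contact structure on $M$.
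\end{rmain}

\begin{proof}
Fix a positive cooriented contact structure $\xi$ on $M$. Such structures always exist. By Giroux \cite{Giroux}, $\xi$ is supported by an open book, and plumbing a positive Hopf band does not change the supported contact structure. By Colin and Honda \cite{CH}, finitely many such plumbings make the binding connected and the monodromy pseudo-Anosov. So $\xi$ is supported by the open book of a hyperbolic fibered knot $K$.

Choose tunnels as in Lemma~\ref{lem:cutsystem} and disks as in Lemma~\ref{lem:plumb}. Let every $n_i$ be a multiple of $e$ that is at least $n_0$. By Theorem~\ref{thm:twist}, $K_\bn$ is hyperbolic and every closed incompressible surface in its exterior is meridionally compressible. By Lemma~\ref{lem:plumb}, it is fibered, its open book supports $\xi$, and its fiber has genus as large as we like.

The fundamental group of a closed quasi-Fuchsian surface contains no parabolic element, whereas the meridian of $K_\bn$ is parabolic. So no such surface is embedded in the complement of $K_\bn$.
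\end{proof}

\section{Homotopy classes and small knots}\label{sec:6}

\begin{rhom}
Every free homotopy class of loops in $M$ contains a hyperbolic knot such that every closed incompressible surface in its exterior is meridionally compressible.
\end{rhom}

\begin{proof}
By Myers \cite{Myers}, the class contains a hyperbolic knot $K$. Choose any tunnel system for $K$. The group $\pi_1E(K)$ is generated by the peripheral subgroup together with one loop through each tunnel. It is not abelian, so some tunnel $t_1$ is not peripheral.

If another tunnel is peripheral, slide one of its ends over $t_1$. The resulting arc determines the same peripheral double coset as $t_1$, so it is not peripheral. Slides do not change the exterior of the union of $K$ and the tunnels. We thus obtain a tunnel system with no peripheral tunnel, and Theorem~\ref{thm:twist} applies.

The knot $K_\bn$ differs from $K$ by crossing changes inside disjoint balls, so it is freely homotopic to $K$.
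\end{proof}

\begin{rsmall}
In the setting of Theorem~\ref{thm:twist}, suppose that every connected incompressible surface in $V$ that is bounded by edge meridians is parallel into $\bdry V$. Then $K_\bn$ is small whenever every $n_i\geq n_0$.
\end{rsmall}

\begin{proof}
Position a closed incompressible surface $F\subset E(K_\bn)$ as in Lemma~\ref{lem:position}. Every component of $F\cap V$ is incompressible and is bounded by edge meridians. By hypothesis each is parallel into $\bdry V$. By Lemma~\ref{lem:parallel}, $F$ is boundary parallel.
\end{proof}

\begin{remark}
To prove Lopez's conjecture for a given manifold, it therefore suffices to find one hyperbolic knot and one system of non-peripheral tunnels that satisfy the hypothesis of Theorem~\ref{thm:small}. The small knots obtained can be taken hyperbolic. If the tunnels cut a fiber into a disk, they can also be taken fibered. We do not know whether every closed irreducible non-Haken manifold contains such a system.
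\end{remark}

\end{document}
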